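\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title[Virtual Betti numbers of fibered $4$-manifolds]
{Virtual Betti numbers of fibered $4$-manifolds via the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Baykur's theorem that most $4$-manifolds fibering over a surface or a $3$-manifold have infinite virtual Betti numbers. The theorem contains the corresponding statement for $3$-manifolds, and we deduce it from that statement using the Thurston norm and elementary topology. The deduction needs no Nielsen--Thurston classification, Mostow rigidity, JSJ decomposition or gauge theory.
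\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are closed, connected, smooth and oriented, and covers are finite and connected unless we say otherwise. The \emph{virtual Betti number} $vb_i(X)$ of a manifold $X$ is the supremum of $b_i$ over the covers of $X$. In dimension four, $vb_2^+$ and $vb_2^-$ are obtained in the same way from $b_2^+$ and $b_2^-$. A $3$-manifold is \emph{spherical} if its fundamental group is finite or, equivalently by geometrization, if it is covered by $S^3$.

The purpose of this note is to give a short proof of the following result of Baykur \cite{Baykur}.

\begin{mthm}
All of $vb_1(X)$, $vb_2(X)$, $vb_2^+(X)$, $vb_2^-(X)$ and $vb_3(X)$ are infinite when the $4$-manifold $X$ is the total space of
\begin{itemize}
\item a circle bundle whose base $N$ is either a connected sum of two or more non-spherical $3$-manifolds, or a non-spherical irreducible $3$-manifold that no torus bundle covers; or
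\item a bundle with fiber a surface of genus $g$ and base a surface of genus $h$, where $gh\geq 2$.
\end{itemize}
\end{mthm}

\noindent The word ``non-spherical'' is missing from the irreducible case as printed in \cite{Baykur}. It is needed, and evidently intended: the example $S^1\times L(p,1)$, with $vb_1=1$, is pointed out there.

The substantial case is that of surface bundles over $T^2$, for which we know of three earlier proofs. Baykur sorts the two commuting monodromies by Nielsen--Thurston type, and then uses the structure of commuting pseudo-Anosov and reducible classes. Friedl and Vidussi \cite{FV} prove the stronger statement that $\pi_1(X)$ is large. They use the Nielsen--Thurston classification, hyperbolization and rigidity of mapping tori, the JSJ decomposition, and separability of torus subgroups. Li and Ni \cite{LN} treat all mapping tori of prime $3$-manifolds, by going through the geometric decomposition of the fiber. A second difficulty is $vb_2^\pm$ when $g,h\geq 2$. Here \cite{Baykur} appeals to the inequality $c_1^2\geq 0$ for minimal symplectic $4$-manifolds other than ruled surfaces, which comes from Seiberg--Witten theory.

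Our argument rests on two theorems about $3$-manifolds.

\begin{theorem}[Agol \cite{Agol}, Kojima \cite{Ko}, Luecke \cite{Lu}; see {\cite[Theorem 1.1]{LN}}]\label{agol}
A non-spherical irreducible $3$-manifold that is not covered by a torus bundle has $vb_1=\infty$.
\end{theorem}

\begin{theorem}[Thurston {\cite[Theorem 1]{Th}}]\label{norm}
If all embedded spheres and tori in a $3$-manifold $N$ are null-homologous, then $H_2(N;\R)$ carries a norm invariant under all diffeomorphisms of $N$. Each diffeomorphism, preserving both a norm and a lattice, therefore acts on $H_2(N;\R)$ with finite order.
\end{theorem}

Theorem~\ref{agol} is deep, and its proof uses much of the theory listed above. It is common to all the proofs and cannot be avoided, since it is the case $X=S^1\times N$ of the Main Theorem. What we simplify is the passage from dimension three to dimension four. Theorem~\ref{norm} is the basic property of the Thurston norm, and is proved by cutting and pasting surfaces. For connected sums we also use that $3$-manifold groups are residually finite (\cite{He}, with geometrization).

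The idea is that a monodromy need only be controlled on homology, so there is no need to classify it up to isotopy. For a bundle over $T^2$ we ask a single question: do both monodromies have a periodic closed geodesic? If so, a minimality argument gives a simple curve with finite orbit under the two together, and its lifts to cyclic covers make $b_1$ large. If not, $X$ fibers over $S^1$ with a fiber to all of whose covers Theorem~\ref{norm} applies. The same cyclic covers then give $b_2^\pm\geq b_1-1$ for all the surface bundles at once.

Several ingredients have antecedents. Producing invariant homology from lifts of an invariant curve is Baykur's idea. Lemma~\ref{cyclic} is the cyclic case of Morita's construction \cite[Lemma 4.1]{Mo}. Lemma~\ref{curve} is a weak form of the existence of canonical reduction systems \cite{BLM,HT}. We prove both lemmas directly. Dividing the problem according to periodic conjugacy classes is familiar from free-by-cyclic groups \cite{Bu,Ni}. The inequality $|\sigma|\leq\eu$ in the last step is also known: see \cite{JK,Luck} for arguments of this kind, and \cite{Kot} for a sharper bound by gauge theory.

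Section~2 first shows that $vb_1=\infty$ for bundles over $3$-manifolds and then for bundles over surfaces. The remaining Betti numbers are treated at the end.

\section{Proofs}

For a bundle $F\hookrightarrow X\to B$ with connected fiber, and $R=\Q$ or $\Z_n$, we have the standard exact sequence
\begin{equation}\label{five}
0\to H^1(B;R)\to H^1(X;R)\to H^1(F;R)^{\pi_1(B)}\xrightarrow{\ d\ } H^2(B;R),
\end{equation}
which is natural under pull-back. Pulling $X$ back to the covers of $B$ shows in particular that $vb_1(X)\geq vb_1(B)$.

\subsection{Fibering over a $3$-manifold}

It suffices to know that $vb_1(N)=\infty$. For irreducible $N$ this is Theorem~\ref{agol}. Otherwise $N=N_1\# N_2$ with both groups $\pi_1(N_i)$ infinite. Being residually finite, they have finite quotients $Q_i$ of arbitrarily large orders $q_i$. In the cover of $N$ with deck group $Q_1\times Q_2$, the connected sum sphere has $q_1q_2$ lifts, and these cut the cover into $q_1+q_2$ pieces. The dual graph has first Betti number $(q_1-1)(q_2-1)$, which is a lower bound for $b_1$ of the cover.

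\subsection{Fibering over a surface}

Let $F\hookrightarrow X\to B$ have fiber genus $g\geq1$ and base genus $h\geq1$. We begin with the covers that will be used both here and in the last step.

\begin{lemma}\label{cyclic}
Let $u\colon H_1(F)\to\Z_n$ be onto, and let $F_u\to F$ be the associated cyclic cover. Then $X$ has a cover $X_u$ which is an $F_u$-bundle over a cover $B_u$ of $B$ of degree $m\geq n$, and which restricts to $F_u\to F$ on the fibers.
\end{lemma}

\begin{proof}
Since $H^1(F;\Z_n)$ is finite, $u$ becomes monodromy invariant after we pull back to a cover of $B$. Pull back further along any $n$-fold cover of the base. This cover induces zero on $H^2(\,\cdot\,;\Z_n)$, so now $d(u)=0$ in \eqref{five}. Thus $u$ extends over the total space, and we let $X_u$ be the $n$-fold cyclic cover defined by the extension.
\end{proof}

If $h\geq2$, then $vb_1(X)\geq vb_1(B)=\infty$. So assume for the rest of this subsection that $B=T^2$ and $g\geq2$. Let $\varphi$ and $\psi$ be the monodromies along the two circle factors. They are commuting mapping classes of $F$, and we write $M$ for the group they generate.

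Fix a hyperbolic metric on $F$. By a \emph{curve} we mean an unoriented primitive closed geodesic, not necessarily simple. Mapping classes permute the curves, preserving simplicity and geometric intersection numbers. Two curves \emph{cross} if their intersection number is positive. A curve is \emph{$\varphi$-periodic} if a positive power of $\varphi$ fixes it. Recall that a family of disjoint simple curves has at most $3g-3$ members, and that only finitely many curves have length below a given bound.

\begin{lemma}\label{curve}
If each of $\varphi$ and $\psi$ has a periodic curve, then some simple curve has finite $M$-orbit.
\end{lemma}

\begin{proof}
For a nonempty finite set $\Lambda$ of $\varphi$-periodic curves, let $c(\Lambda)$ be the largest number of disjoint simple curves that cross no member of $\Lambda$. Choose $\Lambda$ with $c(\Lambda)$ minimal, and let $\nu$ be a thin regular neighborhood of the union of its members.

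Suppose that some component of $\partial\nu$ is essential, and let $\alpha$ be the simple curve isotopic to it. A simple curve crossing no member of $\Lambda$ either belongs to $\Lambda$ or is disjoint from all its members, so it misses $\partial\nu$ once $\nu$ is thin enough. Hence
\begin{itemize}
\item[$(*)$] $\alpha$ crosses no member of $\Lambda$, and no simple curve that crosses no member of $\Lambda$.
\end{itemize}
If a $\varphi$-periodic curve $\gamma$ crossed $\alpha$, a family realizing $c(\Lambda\cup\{\gamma\})$ would not contain $\alpha$. By $(*)$ we could add $\alpha$ to it and get $c(\Lambda)>c(\Lambda\cup\{\gamma\})$, contrary to minimality. So $\alpha$ crosses no $\varphi$-periodic curve. Since $M$ is abelian, it permutes the $\varphi$-periodic curves, and the same is therefore true of every curve in the orbit $M\alpha$. By $(*)$, none of these curves crosses $\alpha$. Thus $M\alpha$ consists of disjoint simple curves, and is finite.

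Suppose instead that every component of $\partial\nu$ bounds a disk. A disk contains no closed geodesic, so $\Lambda$ cuts $F$ into finitely many disks, which are convex polygons. The length of a curve $\delta\notin\Lambda$ is then at most the largest diameter of these polygons times the total intersection number of $\delta$ with $\Lambda$. Choose $k\geq 1$ so that $\varphi^k$ fixes every member of $\Lambda$. The curves $\varphi^{kj}(\delta)$, $j\in\Z$, all have the same intersection number with $\Lambda$. They have bounded length, and so are finite in number. Hence every curve is $\varphi$-periodic.

Now repeat the argument for $\psi$. Either we find the required curve, or every curve is periodic under both $\varphi$ and $\psi$. As these commute, every curve then has finite $M$-orbit.
\end{proof}

\noindent\textbf{Both monodromies have a periodic curve.}
Let $\alpha$ be given by Lemma~\ref{curve}, and let $n\geq2$. Each of the one or two components of $F\setminus\alpha$ has positive genus, so it contains a pair of oriented loops meeting transversely once. Take one loop from each pair, and let $u\colon H_1(F)\to\Z_n$ be intersection with their sum. Then $u(\alpha)=0$, while $u$ is onto on each component of $F\setminus\alpha$. So $\alpha$ has $n$ lifts to $F_u$, and they cut $F_u$ into at most two pieces. They therefore span a subspace $W\subset H_1(F_u;\Q)$ of dimension at least $n-1$.

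The monodromy diffeomorphisms of $X_u$ cover those of $X$. Up to isotopy, they therefore permute the finitely many oriented circles lying over the curves of $M\alpha$. Pulling $X_u$ back to a suitable cover of the torus $B_u$, we get a cover $X'$ of $X$ whose monodromy fixes $W$ pointwise, and hence also its Poincar\'e dual in $H^1(F_u;\Q)$. By \eqref{five},
\[ b_1(X')\geq 2+\dim W-1\geq n. \]

\medskip
\noindent\textbf{One monodromy, say $\varphi$, has no periodic curve.}
Projecting $T^2$ to the circle factor with monodromy $\psi$ exhibits $X$ as the mapping torus of a diffeomorphism $\beta\colon N\to N$, where $N$ is the mapping torus of $\varphi$. The universal cover of $N$ is $\R^3$, so $N$ is aspherical and irreducible. The group $\pi_1(N)=\pi_1(F)\rtimes\Z$ is torsion-free and not virtually solvable. Theorem~\ref{agol} thus gives covers $N'$ of $N$ with $b_1(N')$ arbitrarily large.

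There is no $\Z^2$ in $\pi_1(N)$. Indeed, $\Z^2$ embeds in neither $\pi_1(F)$ nor $\Z$, so such a subgroup would contain an element $1\neq x\in\pi_1(F)$ and an element projecting to some $k>0$ in $\Z$. As these commute, $\varphi^k$ would fix the conjugacy class of $x$, and hence the underlying curve. Consequently any map $T^2\to N'$ has cyclic image on $\pi_1$, and by asphericity it factors through a circle up to homotopy. So all tori and spheres in $N'$ are null-homologous, and Theorem~\ref{norm} applies to $N'$.

Since $\pi_1(N)$ has only finitely many subgroups of each finite index, a positive power of $\beta$ lifts to $N'$. By Theorem~\ref{norm}, a positive power of the lift acts trivially on $H_2(N';\R)\cong H^1(N';\R)$. Its mapping torus $X'$ covers $X$, and \eqref{five} gives
\[ b_1(X')=b_1(N')+1. \]

In both cases, $vb_1(X)=\infty$.

\subsection{The remaining Betti numbers}

Poincar\'e duality gives $vb_3(X)=vb_1(X)=\infty$. The Euler characteristic $\eu$ and the signature $\sigma$ are multiplicative under covers, so a cover $X'$ of degree $D$ has
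\begin{equation}\label{bpm}
b_2^\pm(X')=\frac D2\bigl(\eu(X)\pm\sigma(X)\bigr)+b_1(X')-1.
\end{equation}
It is enough to show that $\eu(X)\pm\sigma(X)\geq0$. For then $b_2(X')\geq b_2^\pm(X')\geq b_1(X')-1$ for every $X'$.

A circle bundle has $\eu=0$, and it has $\sigma=0$ because it bounds the associated disk bundle. For a surface bundle with $g,h\geq1$, choose any surjection $u\colon H_1(F)\to\Z_n$. The cover $X_u$ of Lemma~\ref{cyclic} has degree $mn$ with $m\geq n$, and by \eqref{five}
\[ b_1(X_u)\leq b_1(F_u)+b_1(B_u)\leq 2gn+2hm. \]
Since $b_2^\pm(X_u)\geq0$, formula \eqref{bpm} yields
\[ \eu(X)\pm\sigma(X)\geq-\frac{4g}{m}-\frac{4h}{n}\geq-\frac{4(g+h)}{n}. \]
Letting $n\to\infty$ completes the proof of the Main Theorem. \qed

\begin{remark}
For connected sums, one pair of finite quotients with $q_1\geq2$ and $q_2\geq3$ is enough. The fundamental group of the cover then surjects onto that of the dual graph, which is free of rank at least two and so has finite index subgroups of arbitrarily large rank. The proof therefore applies to every nontrivial connected sum other than $\mathbb{RP}^3\#\mathbb{RP}^3$, an extension noted in \cite{Baykur}.
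\end{remark}

\end{document}
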